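\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}_k^{2+\nu}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dC}{\mathrm{d}_{C^2}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{frontmatter}

\title{A short proof of the convergence of renormalization for piecewise smooth circle homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Cunha and Smania on the Rauzy-Veech renormalizations of $C^{2+\nu}$ generalized interval exchange maps with genus one and bounded combinatorics. The renormalizations approach piecewise M\"obius maps because their nonlinearity almost solves a Riccati equation. When the mean nonlinearity vanishes they approach piecewise affine maps, by a coupling argument. All the rates obtained are exponential.
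\end{abstract}

\end{frontmatter}

\section{Introduction and results}

By a theorem of Denjoy \cite{denjoy}, a $C^2$ diffeomorphism of the circle with irrational rotation number is a rotation up to a continuous change of coordinates. The regularity of this change of coordinates was studied by Herman \cite{herman}, Yoccoz \cite{yoccoz}, Khanin and Sinai \cite{KS}, and Katznelson and Ornstein \cite{KO}, among others. From the point of view of renormalization, the main step is to show that the return maps to small intervals become affine.

When the derivative is allowed to jump, the affine maps must be replaced by M\"obius maps. Khanin and Vul \cite{KV} proved this for one break point. Cunha and Smania \cite{CS} treated several break points by regarding the homeomorphism as an interval exchange. They also showed that the limits are again affine if the mean nonlinearity is zero. Our purpose is to give a simpler proof of their three theorems.

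Let $I$ be an interval, partitioned into subintervals $I_\alpha$ indexed by an alphabet $\A$ with $d\geq 2$ letters. Our intervals contain their left endpoint and not their right one. A bijection $f\colon I\to I$ that is continuous and increasing on each $I_\alpha$ is called a \emph{generalized interval exchange map} (g.i.e.m.). We always suppose $f$ \emph{irreducible}: for $0<j<d$, the union of the first $j$ subintervals is not invariant.

\subsection{Rauzy-Veech renormalization}\label{rv}

We recall the algorithm of Rauzy \cite{rauzy} and Veech \cite{veech}. Let $I_{\alpha(0)}$ be the rightmost of the intervals $I_\alpha$, and $f(I_{\alpha(1)})$ the rightmost of their images.
\begin{itemize}
\item If $|I_{\alpha(0)}|>|f(I_{\alpha(1)})|$, we say that $\alpha(0)$ \emph{beats} $\alpha(1)$. We put $I^1=I\setminus f(I_{\alpha(1)})$ and $I^1_{\alpha(0)}=I_{\alpha(0)}\cap I^1$.
\item If $|I_{\alpha(0)}|<|f(I_{\alpha(1)})|$, we say that $\alpha(1)$ \emph{beats} $\alpha(0)$. We put $I^1=I\setminus I_{\alpha(0)}$, $I^1_{\alpha(0)}=f^{-1}(I_{\alpha(0)})$ and $I^1_{\alpha(1)}=I_{\alpha(1)}\setminus I^1_{\alpha(0)}$.
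\end{itemize}
The other subintervals are unchanged. The first return map $R(f)$ to $I^1$ is a g.i.e.m., equal to $f^2$ on the interval of the loser and to $f$ elsewhere. We say that $f$ has \emph{no connection} if no iterate $f^m$, $m\geq1$, sends the left endpoint of some $I_\alpha$ to the left endpoint of some $I_\beta$ other than that of $I$. In this case the algorithm never stops. Its step $n$ leads from $R^n(f)$ to $R^{n+1}(f)$.

The map $R^n(f)$ is the first return map to an interval $I^n=\bigcup_\alpha I^n_\alpha$, and it equals $f^{q^n_\alpha}$ on $I^n_\alpha$. The intervals $f^i(I^n_\alpha)$, $0\leq i<q^n_\alpha$, are the \emph{floors} of the \emph{tower} $T^n_\alpha$. By induction, the floors of level $n$ form a partition $\PP^n$ of $I$, and $\PP^{n+1}$ refines $\PP^n$.

We say that $f$ has \textbf{$k$-bounded combinatorics} if for every $n$ and all letters $\beta\neq\gamma$ there are letters $\beta=\gamma_0,\gamma_1,\dots,\gamma_p=\gamma$ and steps
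$$n-k<n_1<\dots<n_p<n+k$$
such that $\gamma_{i-1}$ beats $\gamma_i$ at step $n_i$.\footnote{This is the form in which the hypothesis is used in \cite[Section 4]{CS}. The condition displayed in the introduction of that paper implies it.} We say that $f$ has \textbf{genus one} if it has at most two discontinuities.

\begin{definition}
The class $\B$ consists of the genus one g.i.e.m. with no connection and $k$-bounded combinatorics whose branches extend to $C^{2+\nu}$ diffeomorphisms of the closed intervals $\overline{I_\alpha}$. Here $\nu>0$.
\end{definition}

The \emph{nonlinearity} of $g$ is $n_g=D^2g/Dg$. The \emph{zoom} $\Z_J(g)$ is the diffeomorphism of $[0,1]$ obtained from $g|_{\overline J}$ by increasing affine changes of coordinates in the domain and in the image. The M\"obius diffeomorphisms of $[0,1]$ that fix both endpoints form the family $\mathcal M$ of maps
$$M_N(x)=\frac{xe^{-N/2}}{1+x(e^{-N/2}-1)},\qquad N\in\mathbb R .$$
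We write $\dC(F,G)=\sum_{i=0}^2\sup|D^iF-D^iG|$ and
$$N^n_\alpha=\int_{I^n_\alpha}n_{R^n(f)}\,dx .$$
Finally, $V$ is the total variation of $\log Df$, jumps included. At a break point $Df$ means the right derivative.

\subsection{Main results}

\begin{maintheorem}\label{t1}
For every $f\in\B$ there exist $C>0$ and $\lambda\in(0,1)$ such that, for all $n$ and $\alpha$,
$$\dC\big(\Z_{I^n_\alpha}(R^n(f)),M_{N^n_\alpha}\big)\leq C\lambda^n .$$
The rate $\lambda$ depends only on $k$, $d$, $\nu$ and $V$.
\end{maintheorem}

\begin{maintheorem}\label{t2}
For every $f\in\B$ there exist $C>0$ and $\lambda\in(0,1)$ such that, for all $n$ and $\alpha$,
$$\Big|N^n_\alpha-\frac{\sum_{i=1}^{q^n_\alpha}|f^i(I^n_\alpha)|}{|I|}\int_I n_f\,dx\Big|\leq C\lambda^n .$$
\end{maintheorem}

\begin{maintheorem}\label{t3}
For every $f\in\B$ with $\int_I n_f\,dx=0$ there exist $C>0$ and $\lambda\in(0,1)$ such that, for all $n$ and $\alpha$,
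$$\dC\big(\Z_{I^n_\alpha}(R^n(f)),\mathrm{Id}\big)\leq C\lambda^n .$$
\end{maintheorem}

In \cite{CS} the last two theorems have the weaker bound $C\lambda^{\sqrt n}$, and all three are stated with $\lambda=\lambda(k)$. Our Theorems \ref{t2} and \ref{t3} give $C(f)\lambda_0^{\sqrt n}$ with an absolute $\lambda_0$, say $\lambda_0=1/2$. (The constant $C$ must depend on $f$, as $n=0$ shows.) In Theorem \ref{t1}, the rate produced by the proof in \cite{CS} depends on $\nu$ and $V$, as ours does. We show by an example that it cannot be chosen in terms of $k$, $d$ and $\nu$ alone.

The proof in \cite{CS} has three parts. It compares three renormalization schemes. Following \cite{KV}, it replaces the factors of a long composition by M\"obius maps one at a time, estimating each derivative separately. Following \cite{KS}, it builds a symbolic coding and approximates it by a Markov chain. Later, Begmatov, Cunha and Dzhalilov \cite{BCD} lowered the smoothness by means of martingales, with weaker norms and rates. Ghazouani and Khanin \cite{GK} derived $C^1$ convergence to M\"obius maps from the cross-ratio estimates of Khanin and Teplinsky \cite{KT}. For $C^3$ maps with zero mean nonlinearity and a priori bounds, exponential convergence to affine maps is due to Ghazouani \cite{G} and Ghazouani and Ulcigrai \cite{GU}; see also Berk and Trujillo \cite{BT}. They first pass to M\"obius maps and then use cancellation between branches whose nonlinearities have opposite signs.

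Here each of the three parts is replaced by a short argument. Twice we replace $n_f$ by its averages over the floors, a device that goes back to \cite{KO} and is also used in \cite{BCD}. The first time, one differentiation gives an approximate form of the classical equation $Dn_F=n_F^2/2$ of M\"obius maps, although $f$ need not have a Schwarzian derivative. The second time, we get densities to which we adapt the coupling method for expanding maps of Young \cite{young} and Zweim\"uller \cite{zw}, in the form given by Korepanov, Kosloff and Melbourne \cite{KKM}. The geometry of the partitions comes from a variant of Denjoy's distortion argument. The proofs of the three theorems quote no result from these papers.

Section \ref{comp} contains the Riccati argument. In Section \ref{geom} we bound the geometry and deduce Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{transfer}. Section \ref{example}, which is not needed for the theorems, contains the example.

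\section{Comparing long compositions with M\"obius maps}\label{comp}

Fix $f\in\B$. We may assume $I=[0,1)$ and $\nu\leq 1$. The constants in $O(\cdot)$ depend only on $f$. Put $K=1+e^V\sup|n_f|$.

Let $J=I^n_\alpha$, $q=q^n_\alpha$ and $J_i=f^i(J)$. The floors $J_0,\dots,J_{q-1}$ are disjoint, so for $0\leq i\leq q$ the oscillation of $\log Df^i$ on $J$ is at most $V$. The chain rule gives
\begin{equation}\label{chain}
n_{f^i}=\sum_{j<i}(n_f\circ f^j)\,Df^j .
\end{equation}
Since $Df^i$ has mean $|J_i|/|J|$ on $J$ and $\sum_{j<q}|J_j|\leq1$, we obtain
\begin{equation}\label{dist}
e^{-V}|J_i|\leq |J|\,Df^i\leq e^V|J_i|
\quad\text{and}\quad
|J|\,|n_{f^i}|\leq K\qquad\text{on }J .
\end{equation}

On the M\"obius side, $y=n_{M_N}$ equals $-2b/(1+bx)$ with $b=e^{-N/2}-1$. Hence
\begin{equation}\label{ric}
Dy=\tfrac12y^2,\qquad \int_0^1y\,dx=N,\qquad y=O(|N|)\ \text{ for }|N|\leq K .
\end{equation}

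\begin{lemma}\label{rolle}
Let $F$, $G$ be increasing $C^2$ diffeomorphisms of $[0,1]$ with $|n_F|,|n_G|\leq L$. Then $\dC(F,G)\leq C(L)\sup|n_F-n_G|$.
\end{lemma}

\begin{proof}
The function $\log DF-\log DG$ has derivative $n_F-n_G$, and it vanishes somewhere by Rolle's theorem. So it is bounded by $\sup|n_F-n_G|$. As $DF,DG\leq e^L$, this bounds $DF-DG$, and hence also $F-G$ and $D^2F-D^2G=n_FDF-n_GDG$.
\end{proof}

\begin{pro}\label{mob}
Let $\delta=\max_{i<q}|J_i|$ and $N=N^n_\alpha$. Then
$$\dC(\Z_J(f^q),M_N)=O(\delta^\nu).$$
\end{pro}

\begin{proof}
Let $h_i\colon[0,1]\to\overline{J_i}$ be $f^i$ precomposed with the increasing affine map onto $\overline J$. The nonlinearity of $\Z_J(f^q)$ is $n_{h_q}$. By \eqref{dist}, $Dh_i\leq e^V|J_i|$ and $|n_{h_i}|\leq K$. In particular $|N|\leq K$. For $i<q$ let $c_i$ be the mean of $n_f$ on $J_i$, and put
$$a_i=c_i\,Dh_i,\qquad w=\sum_{i<q}a_i .$$
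Then $|a_i|\leq K|J_i|$, so $\sum|a_i|\leq K$ and $\sum a_i^2\leq K^2\delta$. Since $n_f=c_j+O(\delta^\nu)$ on $J_j$, formula \eqref{chain} gives
\begin{equation}\label{freeze}
n_{h_i}=\sum_{j<i}a_j+O(\delta^\nu),\qquad 0\leq i\leq q .
\end{equation}
Each $a_i$ is $C^1$, with $Da_i=a_i\,n_{h_i}$. Therefore
$$Dw=\sum_{j<i<q}a_ia_j+O(\delta^\nu)
=\tfrac12w^2-\tfrac12\sum_{i<q}a_i^2+O(\delta^\nu)=\tfrac12w^2+O(\delta^\nu).$$
Let $y=n_{M_N}$ and $z=w-y$. By \eqref{ric},
$$Dz=\tfrac12(w+y)\,z+O(\delta^\nu),\qquad w+y=O(1).$$
Moreover $\int_0^1w=\sum_{i<q}\int_{J_i}n_f=N=\int_0^1y$, so $z$ has a zero. Gronwall's inequality gives $z=O(\delta^\nu)$. By \eqref{freeze} with $i=q$ we get $n_{h_q}-y=O(\delta^\nu)$, and Lemma \ref{rolle} applies.
\end{proof}

\section{Renormalization in genus one}\label{geom}

Put $\ell=2k$. The combinatorial hypothesis enters only through the next lemma.

\begin{lemma}\label{visits}
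Let $\beta,\gamma\in\A$ and $n'\geq n+\ell$. The tower $T^{n'}_\gamma$ has at least one floor in $I^n_\beta$, and at most $2^{n'-n}$ floors in $I^n$. Moreover $\max_\alpha q^n_\alpha\leq2^\ell\min_\alpha q^n_\alpha$ for every $n$.
\end{lemma}

\begin{proof}
By the definition of the algorithm, $T^{n+1}_\gamma$ runs once through $T^n_\gamma$. If $\gamma$ loses at step $n$, it also runs once through the tower of the winner. It runs through nothing else. This gives the bound $2^{n'-n}$. Following a chain of victories from $\beta$ to $\gamma$ within the steps $n,\dots,n+\ell-1$, we see that $T^{n'}_\gamma$ runs through $T^n_\beta$.

Thus $q^{n+\ell}_\gamma$ lies between $\max_\beta q^n_\beta$ and $2^\ell\max_\beta q^n_\beta$. This proves the last assertion for the levels $n\geq\ell$. For $n<\ell$ we have $1\leq q^n_\alpha\leq2^\ell$.
\end{proof}

The genus enters only through the following Denjoy inequality.

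\begin{lemma}\label{den}
The functions $|\log DR^n(f)|$ are bounded by a constant that depends only on $k$ and $V$.
\end{lemma}

\begin{proof}
We first pass to the circle. Since $f$ is irreducible with at most two discontinuities, $I$ splits into consecutive intervals $U,W,Y$ of continuity whose images come in the order $f(Y),f(W),f(U)$. We take $W$ empty if there is only one discontinuity. Attach a translate $W'=W+t$ to the right end of $I$, and close up $I\cup W'$ into a circle $\mathbb T$. Define
$$g=f\ \text{ on }U\cup Y,\qquad g(x)=x+t,\quad g(x+t)=f(x)\ \text{ for }x\in W .$$
The images come in the order $g(Y),g(W'),g(U),g(W)$, so $g$ is a homeomorphism of $\mathbb T$. As $|\log Df|\leq V$, the variation $V'$ of $\log Dg$ is bounded in terms of $V$.

The first return map of $g$ to $I$ is $f$, with return times $1$ or $2$. So its first return map to $I^n$ is $R^n(f)$. Let $r_0$ be the least return time to $I^n$, and let $M=2^{\ell+1}$. By Lemma \ref{visits}, all return times are at most $Mr_0$. Any $r_0$ consecutive iterates of $I^n$ under $g$ are disjoint. Hence
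\begin{equation}\label{osc}
\operatorname*{osc}_{g^s(I^n)}\log Dg^j\leq MV'\qquad\text{for }s\geq0,\ 0\leq j\leq Mr_0 .
\end{equation}

Fix $x\in I^n$, with return time $r$. Every point of $\mathbb T$ has the form $g^j(z)$ with $z\in I^n$ and $0\leq j<Mr_0$. Since $g^r$ and $g^j$ commute,
$$\log Dg^r(g^jz)-\log Dg^r(z)=\log Dg^j(g^rz)-\log Dg^j(z).$$
The arcs $I^n$ and $g^r(I^n)$ share the point $g^r(x)$, so by \eqref{osc} the right side has modulus at most $2MV'$. Also by \eqref{osc}, $|\log Dg^r(z)-\log Dg^r(x)|\leq MV'$. So $\log Dg^r$ is everywhere within $3MV'$ of its value at $x$. But $Dg^r$ has mean $1$ on $\mathbb T$. Therefore $|\log Dg^r(x)|\leq3MV'$.
\end{proof}

\subsection{Bounded geometry of the partitions}

\begin{pro}\label{bg}
There is $c\in(0,1)$, depending only on $k$, $d$ and $V$, such that whenever $J\in\PP^n$ contains $J'\in\PP^{n+p\ell}$, with $p\geq0$,
$$c^p\leq|J'|/|J|\leq(1-c)^p .$$
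In particular, every floor of level $n$ has length at most $(1-c)^{\lfloor n/\ell\rfloor}$.
\end{pro}

\begin{proof}
It suffices to treat $p=1$. Write $\asymp$ for equality up to a factor bounded in terms of $k$, $d$ and $V$. A floor of $T^{n+\ell}_\gamma$ inside $I^n$ is the image of $I^{n+\ell}_\gamma$ by fewer than $2^\ell$ iterates of $R^n(f)$. By Lemma \ref{den} its length is $\asymp|I^{n+\ell}_\gamma|$. By Lemma \ref{visits}, $I^n_\alpha$ consists of between $1$ and $2^\ell$ such floors for each $\gamma$. Hence
$$|I^n_\alpha|\asymp\sum_\gamma|I^{n+\ell}_\gamma|=|I^{n+\ell}|\qquad\text{for all }n\text{ and }\alpha .$$
The right side does not involve $\alpha$, so at every level the $d$ subintervals have comparable lengths. Thus $|I^{n+\ell}_\gamma|\asymp|I^{n+\ell}|\asymp|I^n_\alpha|$.

This is the lower bound when $J=I^n_\alpha$, and \eqref{dist} carries it to the other floors of $T^n_\alpha$. The upper bound follows because $J$ contains at least two floors of level $n+\ell$.
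\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Proposition \ref{mob}, where $\delta\leq(1-c)^{\lfloor n/\ell\rfloor}$ by Proposition \ref{bg}. We can take $\lambda=(1-c)^{\nu/\ell}$.
\end{proof}

\section{Transfer operators}\label{transfer}

Let $p_n\colon I\to I^n$ collapse each tower to its base. That is, $p_n(x)$ is the first of the points $x,f^{-1}(x),f^{-2}(x),\dots$ to lie in $I^n$. For $\varphi\in L^1(I)$, the image of $\varphi\,dx$ under $p_n$ has density
$$L_n\varphi=\sum_{i<q^n_\alpha}(\varphi\circ f^i)\,Df^i\ \text{ on }I^n_\alpha,\qquad L_n\varphi=0\ \text{ off }I^n .$$
Since $p_n\circ p_m=p_n$ for $m\leq n$, we have
\begin{equation}\label{L}
\int_{I^n_\alpha}L_n\varphi=\int_{T^n_\alpha}\varphi,\qquad
\|L_n\varphi\|_1\leq\|\varphi\|_1,\qquad L_nL_m=L_n\quad(m\leq n).
\end{equation}
By \eqref{chain}, $L_nn_f=n_{R^n(f)}$ on $I^n$. We shall show that $L_n$ contracts regular functions of mean zero.

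\subsection{Cones of densities and their properties}

Let $\CC_n$ be the set of functions $\psi\geq0$ that vanish off $I^n$, are $C^1$ on each $I^n_\alpha$, and satisfy there
$$|I^n_\alpha|\,|D\psi|\leq4K\psi .$$
Such a function has $\sup\psi\leq e^{4K}\inf\psi$ on each $I^n_\alpha$.

\begin{lemma}\label{couple}
There are $s\geq1$ and $\varepsilon\in(0,1)$ such that for all $m$ and all $\psi\in\CC_m$, with $n=m+s$,
$$\tilde\psi:=L_n\psi-\varepsilon\Big(\int\psi\Big)\frac{\mathbf 1_{I^n}}{|I^n|}\ \in\ \CC_n .$$
\end{lemma}

\begin{proof}
Take $s=p\ell$, where $e^V(1-c)^p\leq1/4$. On $I^n_\alpha$, the function $L_n\psi$ is the sum of the terms $\psi_i=(\psi\circ f^i)Df^i$ for which the floor $f^i(I^n_\alpha)$ lies in some $I^m_\beta$. For such $i$ and $\beta$, \eqref{dist} and Proposition \ref{bg} give
\begin{equation}\label{contr}
e^{-V}c^p\leq\frac{|I^n_\alpha|}{|I^m_\beta|}\,Df^i\leq\frac14 .
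\end{equation}
Now $D\psi_i=(D\psi\circ f^i)(Df^i)^2+n_{f^i}\psi_i$. By \eqref{contr} and \eqref{dist}, each of these two terms is at most $K\psi_i/|I^n_\alpha|$ in modulus. Summing over $i$,
\begin{equation}\label{half}
|I^n_\alpha|\,|DL_n\psi|\leq2K\,L_n\psi .
\end{equation}

Choose $\beta$ with $\int_{I^m_\beta}\psi\geq\frac1d\int\psi$. Then $\psi\geq e^{-4K}\int\psi/(d|I^m_\beta|)$ on $I^m_\beta$. By Lemma \ref{visits}, every tower of level $n$ has a floor in $I^m_\beta$. Keeping only that term of the sum and using \eqref{contr}, we get
$$L_n\psi\geq\frac{2\varepsilon}{|I^n|}\int\psi\ \text{ on }I^n,\qquad\text{where }2\varepsilon=\frac{e^{-4K-V}c^p}{d}.$$
So $\tilde\psi\geq\frac12L_n\psi$, while $D\tilde\psi=DL_n\psi$. By \eqref{half}, $\tilde\psi\in\CC_n$.
\end{proof}

\begin{pro}\label{decay}
Suppose that $\varphi$ is $\nu$-H\"older on each $I_\alpha$ and $\int_I\varphi=0$. Then $\|L_n\varphi\|_1\leq C\lambda^n$ for some $C>0$ and $\lambda\in(0,1)$.
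\end{pro}

\begin{proof}
Let $m=\lfloor n/2\rfloor$, and let $\varphi_m$ be the step function that equals the mean of $\varphi$ on each floor of level $m$. By Proposition \ref{bg},
$$\|L_n(\varphi-\varphi_m)\|_1\leq\|\varphi-\varphi_m\|_1\leq C(1-c)^{\nu\lfloor m/\ell\rfloor}.$$
Write $\varphi_m=\varphi_m^+-\varphi_m^-$ in positive and negative parts, and put $\psi^\pm=L_m\varphi_m^\pm$. On $I^m_\alpha$ these are nonnegative linear combinations of the $Df^i$, so $\psi^\pm\in\CC_m$ by \eqref{dist}. They have the same integral, which is at most $\|\varphi\|_1$, and their difference is $L_m\varphi_m$.

Apply Lemma \ref{couple} to both. The terms subtracted are equal, so $\tilde\psi^\pm\in\CC_{m+s}$ have difference $L_{m+s}\varphi_m$. Their common integral has been multiplied by $1-\varepsilon$. Doing this $j=\lfloor(n-m)/s\rfloor$ times, we obtain
$$\|L_n\varphi_m\|_1\leq\|L_{m+js}\varphi_m\|_1\leq2(1-\varepsilon)^j\|\varphi\|_1 .$$
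Both bounds are exponentially small in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\varphi=n_f-\int_In_f$. By \eqref{L},
$$N^n_\alpha-|T^n_\alpha|\int_In_f=\int_{I^n_\alpha}L_n\varphi ,$$
which is exponentially small by Proposition \ref{decay}. The sum $\sum_{i=1}^{q^n_\alpha}|f^i(I^n_\alpha)|$ differs from $|T^n_\alpha|$ by at most $|I^n|$, which is exponentially small by Proposition \ref{bg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Theorem \ref{t2}, $N^n_\alpha$ is exponentially small. By \eqref{ric} and Lemma \ref{rolle}, $\dC(M_{N^n_\alpha},\mathrm{Id})=O(|N^n_\alpha|)$. Now use Theorem \ref{t1}.
\end{proof}

\section{Dependence of the rate on the map}\label{example}

\begin{pro}
For each $\mu\in(\sqrt2-1,1)$ there is a map $f$ with $d=4$, belonging to $\mathcal B^{2+\nu}_{30}$ for every $\nu$, for which the estimate of Theorem \ref{t1} fails whenever $\lambda<\mu^{2/5}$.
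\end{pro}

\begin{proof}
Define $\sigma\in(0,1)$ by $1-\mu=\sigma\mu(1+\mu)$. Let $g$ be the piecewise affine g.i.e.m. of $[0,1+\sigma)$ given by the first row of the table. Lengths and slopes are listed for the letters $A,B,C,D$ in this order. The other rows describe $R^n(g)$, and each follows from the previous one by one step of the algorithm.
\begin{center}\footnotesize
\begin{tabular}{c|c|l|l|c}
$n$&domain/image&lengths&slopes&step $n$\\ \hline
0&$ABCD/CDAB$&$1,\ \sigma^2\mu^2,\ \sigma^2\mu,\ \sigma\mu$&$\sigma,\sigma^{-1},\sigma^{-2},1$&$D$ beats $B$\\
1&$ABCD/CDBA$&$1,\ \sigma^2\mu^2,\ \sigma^2\mu,\ \sigma\mu(1-\mu)$&$\sigma,\sigma^{-1},\sigma^{-2},1$&$A$ beats $D$\\
2&$ADBC/CDBA$&$1-\mu+\mu^2,\ \sigma^2\mu^2,\ \sigma^2\mu,\ \mu-\mu^2$&$\sigma,\sigma^{-1},\sigma^{-2},\sigma$&$A$ beats $C$\\
3&$ACDB/CDBA$&$(1+\sigma)\mu^2,\ \sigma^2\mu^2,\ \sigma\mu,\ \mu-\mu^2$&$\sigma,\sigma^{-1},\sigma^{-1},\sigma$&$A$ beats $B$\\
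4&$ABCD/CDBA$&$\mu^2,\ \sigma\mu^2,\ \sigma\mu,\ \mu-\mu^2$&$\sigma,1,\sigma^{-1},\sigma$&$D$ beats $A$\\
5&$ABCD/CDAB$&$\mu^2,\ \sigma\mu^2,\ \sigma\mu,\ \sigma\mu^3$&$\sigma^2,1,\sigma^{-1},\sigma$&
\end{tabular}
\end{center}
The last row says that $R^5(g)(x)=\mu\,g^{-1}(x/\mu)$, with the letters exchanged by $A\leftrightarrow C$ and $B\leftrightarrow D$. The algorithm commutes with inversion and has the same winners for a map and its inverse. So $R^{10}(g)(x)=\mu^2g(x/\mu^2)$.

In any ten consecutive steps $A$ beats $C$, $C$ beats $B$, $B$ beats $D$ and $D$ beats $A$. Thus the combinatorics is $30$-bounded. A g.i.e.m. in which every letter wins infinitely often is semiconjugate, respecting the endpoints of the partition, to an exchange of translations with no connection \cite{yoccoz2,MMY}. Hence $g$ has no connection. It has one discontinuity.

It follows that $f=\exp\circ\, g\circ\log$ belongs to $\mathcal B^{2+\nu}_{30}$. On $I^{10j}_A=[1,1+\delta_j)$, where $\delta_j=\exp(\mu^{2j})-1$, the map $R^{10j}(f)$ is a constant multiple of $x^\sigma$. Its zoom $F_j$ has nonlinearity $(\sigma-1)\delta_j/(1+\delta_jx)$, so $F_j\to\mathrm{Id}$ in $C^2$. The functional
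$$\Phi(F)=n_F(1)-n_F(0)-\tfrac12\int_0^1n_F^2\,dx$$
is Lipschitz for $\dC$ near the identity, and it vanishes on $\mathcal M$ by \eqref{ric}. But
$$\Phi(F_j)=\frac{(1-\sigma^2)\,\delta_j^2}{2(1+\delta_j)} .$$
So for large $j$ the distance $\dC(F_j,\mathcal M)$ is at least a positive constant times $\mu^{4j}$. The estimate of Theorem \ref{t1} therefore forces $\lambda^{10}\geq\mu^4$.
\end{proof}

\end{document}
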